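\documentclass[11pt,a4paper,reqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T^2_\Gamma}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cV}{\mathcal V}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\tth}{\mathtt h}
\newcommand{\di}{\mathrm d}
\newcommand{\im}{\mathrm i}
\newcommand{\bu}{\mathbf u}
\DeclareMathOperator{\interior}{int}

\title{\bf A short proof of the bifurcation of multiple\\ $3d$ gravity-capillary Stokes waves}
\author{Claude}
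\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barbieri, Berti and Mazzucchelli proved that, near a speed which resonates with $n\geq3$ wave vectors, a small non-resonant $2d$ gravity-capillary Stokes wave shares its momentum with at least $n-2$ geometrically distinct, truly $3d$ Stokes waves, provided this momentum is interior to the resonant cone. We give a short self-contained proof of their theorem. After the Lyapunov-Schmidt reduction, one contraction in $\R^4$ transfers the problem to a level set of the quadratic momentum. The critical values on this singular set are then counted by a covering argument and Stokes' formula. No equivariant cohomology, Conley theory or normal form for the momentum is used. The same proof gives their results on non-collinear momenta and on the range of the momentum.
\end{abstract}

\section{Introduction}

Periodic water waves which translate without changing shape are named after Stokes \cite{stokes}. The classical ones are $2d$, that is, constant in one horizontal direction. In the presence of surface tension, truly $3d$ waves were first constructed by Reeder-Shinbrot \cite{RS}, and later through spatial dynamics by Groves-Mielke \cite{GM} and Groves-Haragus \cite{GH}. Craig-Nicholls \cite{CN} treated speeds which resonate with any number of wave vectors. In the spirit of Weinstein \cite{We1} and Moser \cite{Mo}, they obtained Stokes waves as critical points of the energy at fixed momentum, assuming that the momentum is parallel to none of these vectors.

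When the momentum is parallel to a resonant wave vector, its level set is singular and contains $2d$ waves, from which the new solutions must be told apart. This case was reached by Barbieri-Berti-Mazzucchelli \cite{BBM}, whose main result reads as follows (see Theorem \ref{th:main} for the full statement):
\begin{quote}
\emph{If a speed resonates with $n\geq 3$ wave vectors, then every small momentum which is interior to the resonant cone, and parallel to exactly one of these vectors, is carried by one $2d$ Stokes wave and by at least $n-2$ truly $3d$ ones.}
\end{quote}
Their proof, the only one we know of, has an analytic half and a topological half. The first constructs the speed separately far from, near to, and on the subspaces of $2d$ waves. It then shows that the reduced energy and momentum are $C^1$ across these subspaces, straightens the momentum by a Moser deformation, and integrates a gradient-like vector field which is not Lipschitz. The second develops equivariant Morse-Conley theory on metric spaces and computes the annihilator of the equivariant cohomology of a join.

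In this paper we replace the first half by a single application of the contraction principle, and the second by Stokes' formula on a compact manifold with boundary. No result of \cite{BBM} is used. The ideas that we take from it, and from other works, are credited in Section \ref{sec:ideas}.

\subsection{Formulation of the problem}

Fix gravity $g>0$, surface tension $\kappa>0$, a depth $\tth\in(0,\infty]$ and a lattice $\Gamma\subset\R^2$. Let $\T:=\R^2/\Gamma$, with its measure $\di x$ normalized to mass one, and let $\Gamma':=\{j \mid j\cdot\Gamma\subset2\pi\mathbb Z\}$. The state of the fluid is $u=(\eta,\psi):\T\to\R^2$, where $\eta$ is the elevation of the free surface and $\psi$ is the trace on it of the velocity potential.

\paragraph{Hamiltonian structure.}
Let $G(\eta)$ be the Dirichlet-Neumann operator of the domain $\{-\tth<y<\eta(x)\}$. The energy and the momentum are
\[
\cH(u):=\int_{\T}\Big(\tfrac12\psi\,G(\eta)\psi+\tfrac g2\eta^2+\kappa\big(\sqrt{1+|\partial_x\eta|^2}-1\big)\Big)\di x,
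\qquad
\cI(u):=\int_{\T}\psi\,\partial_x\eta\,\di x\in\R^2 .
\]
In the formulation of Zakharov \cite{Z} and Craig-Sulem \cite{CS}, the function $u(x-ct)$ solves the water waves equations exactly when $u$ is a critical point of $\Psi_c:=\cH+c\cdot\cI$. We then call $u$ a \emph{Stokes wave} with speed $c\in\R^2$. The $L^2$ gradient of $\Psi_c$ is
\begin{equation}\label{eq:grad}
\begin{aligned}
\nabla_\eta\Psi_c&=g\eta-c\cdot\partial_x\psi+\frac{|\partial_x\psi|^2}2
-\frac{(G(\eta)\psi+\partial_x\eta\cdot\partial_x\psi)^2}{2(1+|\partial_x\eta|^2)}
-\kappa\operatorname{div}\frac{\partial_x\eta}{\sqrt{1+|\partial_x\eta|^2}},\\
\nabla_\psi\Psi_c&=G(\eta)\psi+c\cdot\partial_x\eta .
\end{aligned}
\end{equation}

\paragraph{Symmetries.}
Both $\cH$ and $\cI$ are preserved by the translations $\tau_\theta u:=u(\cdot-\theta)$ and by the reflection $(\eta,\psi)(x)\mapsto(\eta(-x),-\psi(-x))$. Two waves are \emph{geometrically distinct} if no composition of these maps sends one to the other. A wave is \emph{$2d$} if it is constant along some direction, and \emph{truly $3d$} otherwise. The words invariant, equivariant and orbit always refer to the translations alone.

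\paragraph{Functional setting.}
Fix $\sigma>0$ and $s>2$. Let $H^{\sigma,s}$ be the space of real functions $f=\sum_{j\in\Gamma'}f_je^{\im j\cdot x}$ with
\[
\|f\|_{\sigma,s}^2:=\sum_{j\in\Gamma'}|f_j|^2\max(1,|j|_1)^{2s}e^{2\sigma|j|_1}<\infty,
\]
and let $H_0^{\sigma,s}$ be the subspace of those with zero mean. We set
\[
X:=H^{\sigma,s}\times H_0^{\sigma,s},\qquad Y:=H^{\sigma,s-2}\times H_0^{\sigma,s-1}.
\]
The space $H^{\sigma,s-1}$ is an algebra and $G(\eta)$ depends analytically on $\eta$ (Lemma \ref{lem:DN}). Hence $(c,u)\mapsto\nabla\Psi_c(u)\in Y$ is analytic for $u$ near $0$ in $X$.

\subsection{Main results}

The dispersion relation is $\omega(j):=\sqrt{(g+\kappa|j|^2)|j|\tanh(\tth|j|)}$, where $\tanh(\tth|j|)$ means $1$ if $\tth=\infty$. Fix a speed $c_*\in\R^2$ whose set of \emph{resonant wave vectors}
\[
\cV:=\{j\in\Gamma'\setminus\{0\}\mid c_*\cdot j=\omega(j)\}
\]
is not empty. This set is finite because $\omega(j)\sim\sqrt\kappa\,|j|^{3/2}$. We put
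\[
n:=\#\cV,\qquad \cC:=\Big\{-\sum_{j\in\cV}t_jj\ \Big|\ t_j\geq0\Big\}.
\]
A Stokes wave $u\in X$ with speed $c$ is called \emph{$\delta$-small} if $\|u\|_X<\delta$ and $|c-c_*|<\delta$. The next three statements are Theorems 1.1--1.3 of \cite{BBM}. They hold for suitable $\varepsilon,\delta>0$. These numbers, and all constants implicit in $O(\cdot)$ and $\lesssim$, depend only on the data fixed above.

\begin{theorem}\label{th:main}
{\bf (Collinear case)}
Let $n\geq3$, and let $a\in\interior(\cC)$ with $|a|\leq\varepsilon$ be parallel to exactly one vector $j_0\in\cV$. Then the $\delta$-small $2d$ Stokes waves with momentum $a$ form exactly one orbit, a circle of waves depending only on $j_0\cdot x$. Moreover, there are at least $n-2$ geometrically distinct, truly $3d$ Stokes waves $u_i\in X$, with speeds $c_i$, such that
\begin{equation}\label{eq:bounds}
\cI(u_i)=a,\qquad \|u_i\|_X=O(\sqrt{|a|}),\qquad c_i=c_*+O(\sqrt{|a|}).
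\end{equation}
\end{theorem}

\begin{theorem}\label{th:noncoll}
{\bf (Non-collinear case)}
Let $a\in\interior(\cC)$ with $|a|\leq\varepsilon$ be parallel to no vector of $\cV$. Then at least $n-1$ geometrically distinct, truly $3d$ Stokes waves satisfy \eqref{eq:bounds}.
\end{theorem}

\begin{theorem}\label{th:range}
{\bf (Range of the momentum)}
The momentum $a$ of a $\delta$-small Stokes wave $u$ lies in $\cC$. If $a=0$ then $u=0$. If $a\in\partial\cC$ then $u$ is $2d$. If $a\in\interior(\cC)$ is parallel to no vector of $\cV$, then $u$ is truly $3d$.
\end{theorem}

\subsection{Ideas of the proof}\label{sec:ideas}

Write $c=c_*+\lambda$. As in \cite{CN,BBM}, a Lyapunov-Schmidt reduction leads to a function
\[
\Phi(\lambda,z)=\lambda\cdot\cI(z)+O(|z|^3),\qquad \cI(z)=-\tfrac12\sum_{j\in\cV}|z_j|^2j,\qquad z\in\C^{\cV}.
\]
Stokes waves with momentum $a$ correspond to critical points of $\Phi(\lambda,z)-\lambda\cdot a$ in both variables.

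\paragraph{Stretching the amplitudes.}
For small $\mu\in\R^2$ let $z^\mu:=(\sqrt{1+\mu\cdot j}\,z_j)_{j\in\cV}$. We define $H(z)$ as the unique critical value, near the origin of $\R^4$, of
\[
(\lambda,\mu)\longmapsto\Phi(\lambda,z^\mu)-(c_*+\lambda)\cdot\cI(z).
\]
Stationarity in $\lambda$ says that the wave associated with $z^\mu$ has momentum exactly $\cI(z)$. The constraint is therefore the explicit set $\Sigma_a=\{\cI(z)=a\}$, and nothing has to be straightened. Stationarity in $\mu$ makes this constraint natural. Eliminating a multiplier together with the variables transverse to the constraint is an idea from the theory of normal modes, see \cite{Mo,We3}.

The equations for $(\lambda,\mu)$ degenerate at the $2d$ waves, but translation invariance forces the nonlinear terms to vanish there at the matching rate. This observation comes from \cite[Section 5 and Appendix A]{BBM}. We need it only in the form of Lemma \ref{lem:div}. No bound on the derivatives of $\lambda(z)$, $\mu(z)$ or $H(z)$ is required, because all our deformations are supported away from the $2d$ waves.

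\paragraph{Multiplicity.}
As in \cite{BBM}, we count critical values rather than critical orbits, which takes care of the reflection. We blow up the $2d$ circle in $\Sigma_a$ and obtain a compact manifold with boundary; this is a smooth counterpart of the join used in \cite{BBM}. If there are finitely many critical orbits, the Liouville form can be modified so as to be closed near them and near the boundary. If these sets occupy at most $n-2$ levels, the covering argument of Lusternik and Schnirelmann gives $n-2$ such modifications whose differentials have zero product. By Stokes' formula the symplectic volume of $\Sigma_a/\T$ then vanishes, which is absurd.

Counting critical orbits through powers of the reduced symplectic form goes back to Weinstein \cite{We2}. Sjamaar \cite{Sj} proved that these powers remain non-trivial on singular symplectic quotients. Lemma \ref{lem:stokes} is a version of that fact, proved directly in the form we need.

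\part{Critical points on a level of the momentum}

\section{A lower bound for the number of critical values}\label{sec:top}

This section uses only that $\cV\subset\Gamma'$ is finite and that $c_*\cdot j>0$ for all $j\in\cV$. On $V:=\C^\cV$, with its Euclidean structure, consider
\begin{equation}\label{eq:model}
\tau_\theta z:=(e^{-\im j\cdot\theta}z_j)_{j\in\cV},\qquad \cI(z):=-\tfrac12\sum_{j\in\cV}|z_j|^2j .
\end{equation}
Then
\begin{equation}\label{eq:proper}
|z|^2\lesssim-c_*\cdot\cI(z).
\end{equation}
We call $j$ \emph{active} at $z$ if $z_j\neq0$, and we write $E_z\subset\R^2$ for the span of the active vectors. The point $z$ is called $3d$ if $E_z=\R^2$, and $2d$ otherwise. Let $\xi_\theta$ be the vector field which generates $t\mapsto\tau_{t\theta}$, and let $\xi_1,\xi_2$ correspond to a basis of $\R^2$. At a $3d$ point, $\di\cI$ is onto and $\xi_1,\xi_2$ are linearly independent.

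Assume that
\begin{equation}\label{eq:a}
a\in\interior(\cC)\ \text{ is parallel to at most one vector of }\cV .
\end{equation}
By \eqref{eq:proper} the set $\Sigma_a:=\{z\in V\mid\cI(z)=a\}$ is compact, and $c_*\cdot a<0$. The $3d$ points of $\Sigma_a$ form a manifold $\Sigma_a^{3d}$ of dimension $2n-2$. It is not empty, because an interior point of $\cC$ is a combination of all the $j\in\cV$ with negative coefficients. The set $\Sigma_a^{2d}$ of the remaining points is empty if $a$ is parallel to no vector of $\cV$. Otherwise $a=-t_0j_0$ with $j_0\in\cV$ and $t_0>0$, and $\Sigma_a^{2d}$ is the orbit of the point $z^*$ whose only non-zero coordinate is $z^*_{j_0}=\sqrt{2t_0}$.

\begin{theorem}\label{th:top}
Assume \eqref{eq:a}. Let $H:\Sigma_a\to\R$ be continuous, invariant, and smooth on $\Sigma_a^{3d}$, and set
\begin{equation}\label{eq:K}
K:=\Sigma_a^{2d}\cup\big\{\text{critical points of }H|_{\Sigma_a^{3d}}\big\}.
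\end{equation}
If $K$ consists of finitely many orbits, then $H$ takes at least $n-1$ values on $K$.
\end{theorem}

\paragraph{Blow-up of the $2d$ orbit.}
If $\Sigma_a^{2d}=\emptyset$, let $P:=\Sigma_a$ and let $\pi$ be the identity. Otherwise let $Q:=\Sigma_a\cap\{z_{j_0}=0\}$. All the points of $Q$ are $3d$, so $Q$ is a compact regular level of $\cI$ in the subspace $\{z_{j_0}=0\}$. Define
\[
P:=\{(\zeta,r)\in\C\times\R\mid|\zeta|^2+r^2=1,\ r\geq0\}\times Q,
\qquad \pi(\zeta,r,q):=\zeta z^*+rq\in\Sigma_a .
\]
The map $\pi$ is equivariant for the action $\tau_\theta(\zeta,r,q):=(e^{-\im j_0\cdot\theta}\zeta,r,\tau_\theta q)$. A point of $\Sigma_a^{3d}$ is uniquely of the form $\zeta z^*+z'$ with $z'_{j_0}=0$ and $z'\neq0$. It satisfies $\cI(z')=(1-|\zeta|^2)a$, so $|\zeta|<1$ by \eqref{eq:proper}. Hence $\pi$ maps the interior $\{r>0\}$ diffeomorphically onto $\Sigma_a^{3d}$, and it maps $\partial P=\{r=0\}$ onto $\Sigma_a^{2d}$.

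In both cases $P$ is a compact manifold of dimension $2n-2$, possibly with boundary, on which $\xi_1,\xi_2$ are everywhere independent. We keep the names $H$ and $K$ for $H\circ\pi$ and $\pi^{-1}(K)$.

\paragraph{Admissible forms.}
The Liouville form $\vartheta:=\frac12\sum_j\operatorname{Im}(\bar z_j\,\di z_j)$ on $V$ is invariant. A direct computation and Cartan's formula give
\begin{equation}\label{eq:liouville}
\vartheta(\xi_\theta)=\theta\cdot\cI,\qquad \iota_{\xi_\theta}\di\vartheta=-\theta\cdot\di\cI .
\end{equation}
Its pull-back to $P$ is again denoted by $\vartheta$.

\begin{definition}
A smooth invariant $1$-form $\alpha$ on $P$ is \emph{admissible} if $\alpha(\xi_\theta)=\theta\cdot a$ for all $\theta\in\R^2$, and $\alpha=\vartheta$ at the points of $\partial P$.
\end{definition}

By \eqref{eq:liouville}, $\vartheta$ itself is admissible.

\begin{lemma}\label{lem:stokes}
{\bf (Symplectic volume)}
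Let $N:=n-2\geq1$. If $\alpha_1,\dots,\alpha_N$ are admissible, then $\di\alpha_1\wedge\dots\wedge\di\alpha_N$ is not identically zero.
\end{lemma}

\begin{proof}
Write $\iota:=\iota_{\xi_2}\iota_{\xi_1}$. An invariant metric on $P$ gives the invariant $2$-form $\Theta:=\xi_1^\flat\wedge\xi_2^\flat/|\xi_1\wedge\xi_2|^2$. It satisfies $\iota\Theta=1$ and, by Cartan's formula, $\iota\,\di\Theta=\di\,\iota\Theta=0$. Call a form horizontal if every $\iota_{\xi_\theta}$ annihilates it. The forms $\alpha_i-\vartheta$ are horizontal by definition, and $\di\alpha_i$ and $\di\vartheta$ are horizontal by Cartan's formula.

By \eqref{eq:liouville}, the tangent space $\ker\di\cI(z)$ of $\Sigma_a^{3d}$ is the symplectic orthogonal in $(V,\di\vartheta)$ of the plane spanned by $\xi_1,\xi_2$, and it contains this plane. So the restriction of $\di\vartheta$ to it has this plane as kernel, and has rank $2N$. Therefore $\iota\big((\di\vartheta)^N\wedge\Theta\big)=(\di\vartheta)^N\neq0$ at every interior point of $P$. We orient $P$ by $(\di\vartheta)^N\wedge\Theta$.

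The horizontal $(2N-1)$-form
\[
\gamma:=\sum_{i=1}^N(\alpha_i-\vartheta)\wedge\di\alpha_1\wedge\dots\wedge\di\alpha_{i-1}\wedge(\di\vartheta)^{N-i}
\]
vanishes at $\partial P$, and $\di\gamma=\di\alpha_1\wedge\dots\wedge\di\alpha_N-(\di\vartheta)^N$. The form $\gamma\wedge\di\Theta$ has top degree and is annihilated by $\iota$, so it is zero. Stokes' formula now gives $\int_P\di\gamma\wedge\Theta=\int_{\partial P}\gamma\wedge\Theta=0$, that is,
\[
\int_P\di\alpha_1\wedge\dots\wedge\di\alpha_N\wedge\Theta=\int_P(\di\vartheta)^N\wedge\Theta>0 .\qedhere
\]
\end{proof}

Let $\mathcal D$ be the group of equivariant diffeomorphisms of $P$ which are the identity near $\partial P$. The pull-back of an admissible form by an element of $\mathcal D$ is admissible.

\begin{lemma}\label{lem:cover}
{\bf (Covering)}
Suppose that $H$ takes $m$ values on $K$, and let $U$ be an open neighborhood of $K$ in $P$. Then $P=\phi_1^{-1}(U)\cup\dots\cup\phi_m^{-1}(U)$ for some $\phi_1,\dots,\phi_m\in\mathcal D$.
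\end{lemma}

\begin{proof}
Let $k(t)\leq\infty$ be the least number of sets $\phi^{-1}(U)$, $\phi\in\mathcal D$, needed to cover $\{H\leq t\}$. The function $k$ is non-decreasing and vanishes for $t<\min H$.

Fix $t$. Put $U_t:=U$ if $t\in H(K)$, and $U_t:=\emptyset$ otherwise. The compact set $\{H=t\}\setminus U_t$ does not meet $K$, which contains $\partial P$. Choose a smooth invariant function $\chi\geq0$ which is positive on this set and vanishes near $\partial P$. Let $\phi\in\mathcal D$ be the time-one map of $-\chi\nabla H$, for an invariant metric. Then $H\circ\phi<t$ on $\{H\leq t\}\setminus U_t$. Hence the nested compact sets $\{H\leq t+\epsilon,\ H\circ\phi\geq t-\epsilon\}\setminus U_t$, $\epsilon>0$, have empty intersection, and one of them is empty. For that $\epsilon$,
\[
\{H\leq t+\epsilon\}\subset U_t\cup\phi^{-1}\{H\leq t-\epsilon\}.
\]
Thus $k$ is locally constant outside $H(K)$, and increases by at most one across each point of $H(K)$. It follows that $k(\max H)\leq m$.
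\end{proof}

\begin{proof}[Proof of Theorem \ref{th:top}]
The set $K\subset P$ is the disjoint union of finitely many interior orbits and of $\partial P$. Near each of these pieces there is a closed invariant $1$-form $\beta$ with $\beta(\xi_\theta)=\theta\cdot a$:
\begin{itemize}
\item On an interior orbit two independent vectors $j,j'$ are active. Write $a=-tj-t'j'$ and take $\beta:=t\,\di\arg z_j+t'\,\di\arg z_{j'}$.
\item Near $\partial P$ take $\beta:=t_0\,\di\arg\zeta$. It equals $\vartheta=t_0\operatorname{Im}(\bar\zeta\,\di\zeta)+r^2\vartheta|_Q$ at the points of $\partial P$.
\end{itemize}
Label these forms $\beta_l$. Choose invariant cut-off functions $\chi_l$ with small disjoint supports, each equal to $1$ near the corresponding piece. Then $\alpha:=\vartheta+\sum_l\chi_l(\beta_l-\vartheta)$ is admissible, and $\di\alpha=0$ on an open neighborhood $U$ of $K$.

Let $m:=\#H(K)$ and take $\phi_1,\dots,\phi_m$ from Lemma \ref{lem:cover}. The forms $\alpha_i:=\phi_i^*\alpha$ are admissible, and at each point of $P$ one of the $\di\alpha_i$ vanishes. If $m\leq n-2$, we complete the list with copies of $\vartheta$ and contradict Lemma \ref{lem:stokes}.
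\end{proof}

\part{Application to $3d$ Stokes waves}

\section{The Lyapunov-Schmidt reduction}\label{sec:LS}

\paragraph{The kernel.}
By \eqref{eq:grad}, the linearization $L_c:X\to Y$ of $\nabla\Psi_c$ at $u=0$ multiplies the mean of $\eta$ by $g$. On the Fourier mode $j\neq0$ it acts by the Hermitian matrix
\[
\begin{pmatrix}g+\kappa|j|^2&-\im c\cdot j\\ \im c\cdot j&|j|\tanh(\tth|j|)\end{pmatrix},
\qquad\text{with determinant }\ \omega(j)^2-(c\cdot j)^2 .
\]
For $c=c_*$ this matrix is singular exactly when $j$ or $-j$ lies in $\cV$. For large $|j|$ the entries of its inverse are $O(|j|^{-2})$, except for the lower right one, which is $O(|j|^{-1})$. Hence the range of $L:=L_{c_*}$ consists of all the elements of $Y$ which are $L^2$-orthogonal to $\ker L$. We identify $V=\C^\cV$ with $\ker L$ through
\[
z\longmapsto\operatorname{Re}\sum_{j\in\cV}z_j\,(M_j,-\im M_j^{-1})\,e^{\im j\cdot x},
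\qquad M_j:=\Big(\frac{\omega(j)}{g+\kappa|j|^2}\Big)^{1/2}.
\]
The translations and the momentum then take the form \eqref{eq:model}.

\begin{proposition}\label{prop:LS}
{\bf (Reduced functional)}
There are an invariant closed complement $W$ of $V$ in $X$ and an analytic map $u(\lambda,z)=z+w(\lambda,z)$, defined near $0\in\R^2\times V$ and equivariant in $z$, with $w\in W$ and $w=O(|z|^2)$, such that $\Phi(\lambda,z):=\Psi_{c_*+\lambda}(u(\lambda,z))$ has the following properties.
\begin{enumerate}
\item[$(i)$] $u(\lambda,z)$ is a Stokes wave with speed $c_*+\lambda$ if and only if $\di_z\Phi(\lambda,z)=0$. For small $\delta$, every $\delta$-small Stokes wave with speed $c_*+\lambda$ equals $u(\lambda,z)$ for some $z=O(\delta)$.
\item[$(ii)$] $\partial_\lambda\Phi(\lambda,z)=\cI(u(\lambda,z))$.
\item[$(iii)$] $u(\lambda,z)$ is constant along $\theta\in\R^2$ if and only if $\theta\perp E_z$.
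\item[$(iv)$] $\Phi(\lambda,z)=\lambda\cdot\cI(z)+R(\lambda,z)$, where $R$ is invariant, $R=O(|z|^3)$ and $\partial_\lambda R(\lambda,z)\in E_z$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $J(\eta,\psi):=(\psi,-\eta)$ and $c:=c_*+\lambda$. The form $(Jz,z')_{L^2}=-\operatorname{Im}\sum_j\bar z_jz_j'$ is non-degenerate on $V$. Hence $X=V\oplus W$ with $W:=X\cap(JV)^\perp$, and $Y=JV\oplus\operatorname{ran}L$. Let $\Pi$ be the projection onto $\operatorname{ran}L$ along $JV$. Since $L:W\to\operatorname{ran}L$ is an isomorphism, the implicit function theorem gives a unique small solution $w=w(\lambda,z)\in W$ of
\begin{equation}\label{eq:range}
\Pi\,\nabla\Psi_c(z+w)=0 .
\end{equation}
It is analytic and, by uniqueness, it is equivariant and vanishes at $z=0$. For $z\in V$ we have $L_cz=(L_c-L)z=-J(\lambda\cdot\partial_xz)\in JV$. Differentiating \eqref{eq:range} at $z=0$ therefore gives $\di_zw(\lambda,0)=0$.

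By \eqref{eq:range}, $\di\Psi_c(u(\lambda,z))$ vanishes on $W$, which contains all the derivatives of $w$. The chain rule and the uniqueness of $w$ give $(i)$ and $(ii)$. By equivariance, $z$ and $u(\lambda,z)$ are fixed by the same translations, and this is $(iii)$. Next,
\[
\Phi(\lambda,z)=\tfrac12(L_cz,z)_{L^2}+O(|z|^3)=\lambda\cdot\cI(z)+O(|z|^3).
\]
Finally, if $\theta\perp E_z$, then $(iii)$ shows that $u=u(\lambda,z)$ satisfies $\theta\cdot\cI(u)=\int\psi\,\theta\cdot\partial_x\eta\,\di x=0$. Thus $\partial_\lambda R=\cI(u)-\cI(z)$ lies in $E_z$.
\end{proof}

\section{Construction of the natural constraint}\label{sec:H}

For small $\mu\in\R^2$ define
\begin{equation}\label{eq:stretch}
z^\mu:=\big(\sqrt{1+\mu\cdot j}\;z_j\big)_{j\in\cV},\qquad
A(z):=\tfrac12\sum_{j\in\cV}|z_j|^2\,jj^\top,
\qquad\text{so that}\quad \cI(z^\mu)=\cI(z)-A(z)\mu .
\end{equation}
The symmetric matrix $A(z)$ vanishes on $E_z^\perp$ and is invertible on $E_z$. We write $A(z)^{-1}$ for its inverse on $E_z$. This section proves the following result.

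\begin{proposition}\label{prop:H}
{\bf (Natural constraint)}
On a punctured ball $\{0<|z|<\rho\}$ of $V$ there are invariant functions $\lambda(z),\mu(z)=O(|z|)$ such that
\[
\bu(z):=u\big(\lambda(z),z^{\mu(z)}\big),\qquad H(z):=\cH(\bu(z))
\]
have the following properties.
\begin{enumerate}
\item[$(i)$] The map $\bu$ is equivariant and injective, and $\cI(\bu(z))=\cI(z)$.
\item[$(ii)$] The function $H$ is invariant and continuous, and it is smooth on the set of $3d$ points.
\item[$(iii)$] Let $a$ satisfy \eqref{eq:a}, with $\Sigma_a\subset\{|z|<\rho\}$. For each $z$ in the set $K$ of \eqref{eq:K}, $\bu(z)$ is a Stokes wave with speed $c_*+\lambda(z)$.
\end{enumerate}
\end{proposition}

The gradient at $z$ of an invariant function $f$ is fixed by every translation which fixes $z$, in particular by $\tau_\theta$ for all $\theta\perp E_z$. Therefore
\begin{equation}\label{eq:sym}
\text{the vectors active at }\nabla f(z)\text{ belong to }E_z .
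\end{equation}

\begin{lemma}\label{lem:div}
{\bf (Division)}
Let $f$ be an invariant $\R^2$-valued function of class $C^3$ on a ball centered at $0\in V$, with third derivatives bounded by $M$. If $f(z)=O(|z|^3)$ and $f(z)\in E_z$ for all $z$, then $|A(z)^{-1}f(z)|\lesssim M|z|$.
\end{lemma}

\begin{proof}
We may take $M=1$, so that $|f(z)|\lesssim|z|^3$ and $|\di^2f(z)|\lesssim|z|$. Fix $z\neq0$ and choose $k\in\cV$ with $|z_k|$ maximal. Use orthonormal coordinates on $\R^2$ whose first axis contains $k$. Split $z=z'+z''$, where $z'$ collects the components $z_j$ with $j\parallel k$. If $z''=0$, then $E_z=\R k$ and $A_{11}(z)\gtrsim|z|^2$, and the claim follows.

Let $z''\neq0$. We have $f_2(z')=0$ by assumption, and $\di f_2(z')[z'']=0$ by \eqref{eq:sym}. Taylor's formula at $z'$ gives $|f_2(z)|\lesssim|z||z''|^2$. Moreover $A_{11}\lesssim|z|^2$ and $|A_{12}|,A_{22}\lesssim|z''|^2$. Hence the two numerators in Cramer's rule satisfy
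\[
|A_{22}f_1-A_{12}f_2|+|A_{11}f_2-A_{12}f_1|\lesssim|z|^3|z''|^2 .
\]
By the Cauchy-Binet formula, the denominator is
\[
\det A(z)=\tfrac14\sum_{\{j,j'\}\subset\cV}\det(j,j')^2|z_j|^2|z_{j'}|^2\gtrsim|z_k|^2|z''|^2\gtrsim|z|^2|z''|^2 .\qedhere
\]
\end{proof}

Fix a small closed ball $B\subset\R^2\times\R^2$ centered at $0$, on which $|\mu\cdot j|\leq\frac12$ for all $j\in\cV$. For $p=(\lambda,\mu)\in B$ and small $z$ define the smooth function
\[
F(p,z):=\Phi(\lambda,z^\mu)-(c_*+\lambda)\cdot\cI(z).
\]

\begin{lemma}\label{lem:fix}
{\bf (Speed and stretching)}
There is $\rho>0$ such that, for $0<|z|<\rho$, the function $F(\cdot,z)$ has exactly one critical point $p(z)=(\lambda(z),\mu(z))$ in $B\cap(E_z\times E_z)$, and exactly one critical value on $B$. The map $p$ is invariant and smooth on the set of $3d$ points, and $p(z)=O(|z|)$.
\end{lemma}

\begin{proof}
By \eqref{eq:stretch} and Proposition \ref{prop:LS}-$(iv)$,
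\[
F(p,z)=-c_*\cdot\cI(z)-\lambda\cdot A(z)\mu+S(p,z),\qquad S(p,z):=R(\lambda,z^\mu).
\]
We have $\partial_\lambda S\in E_{z^\mu}=E_z$. Also $\partial_\mu S\in E_z$, because $z^\mu$ depends only on the projection of $\mu$ to $E_z$. So Lemma \ref{lem:div} applies to $\partial_\lambda S$ and $\partial_\mu S$, and to their first derivatives in $p$, uniformly for $p\in B$. Consequently the map
\[
B\to E_z\times E_z,\qquad p\mapsto\big(A(z)^{-1}\partial_\mu S(p,z),\ A(z)^{-1}\partial_\lambda S(p,z)\big),
\]
has $C^1$ norm $O(|z|)$. For small $z$ it is a contraction of $B$. Its unique fixed point $p(z)=O(|z|)$ is the unique critical point of $F(\cdot,z)$ in $B\cap(E_z\times E_z)$. Invariance follows from uniqueness. Smoothness at the $3d$ points, where $A(z)$ is an invertible matrix, follows from the implicit function theorem.

Since $\partial_pF\in E_z\times E_z$, the function $F(\cdot,z)$ depends only on the orthogonal projection of $p$ to $E_z\times E_z$. Every critical point in $B$ thus projects to $p(z)$ and has the same value.
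\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:H}]
$(i)$ Equivariance follows from the invariance of $p$. By Proposition \ref{prop:LS}-$(ii)$, the equation $\partial_\lambda F=0$ reads $\cI(\bu(z))=\cI(z)$. Suppose that $\bu(z)=\bu(\tilde z)$, and put $\mu:=\mu(z)$, $\tilde\mu:=\mu(\tilde z)$. Then $z^\mu=\tilde z^{\tilde\mu}=:v$ and $\cI(z)=\cI(\tilde z)$, so
\[
0=(\mu-\tilde\mu)\cdot\big(\cI(z)-\cI(\tilde z)\big)
=\frac12\sum_{j\in\cV}\frac{((\mu-\tilde\mu)\cdot j)^2\,|v_j|^2}{(1+\mu\cdot j)(1+\tilde\mu\cdot j)} .
\]
Hence $\mu\cdot j=\tilde\mu\cdot j$ whenever $v_j\neq0$, and $z=\tilde z$.

$(ii)$ By $(i)$ we have $H(z)=F(p(z),z)$. Thus $H(z)$ is the unique critical value of $F(\cdot,z)$ on $B$, and it is invariant and smooth at the $3d$ points. Let $z_i\to z$ in the punctured ball. Every limit point of $p(z_i)$ in the compact set $B$ is a critical point of $F(\cdot,z)$. Therefore $H(z_i)\to H(z)$.

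$(iii)$ Fix $z\in K$, freeze $(\lambda,\mu):=p(z)$, and consider the invariant function $\varphi(v):=\Phi(\lambda,v^\mu)$. We claim that
\begin{equation}\label{eq:mult}
\di\varphi(z)=\nu\cdot\di\cI(z)\qquad\text{for some }\nu\in\R^2 .
\end{equation}
If $z$ is $3d$, then $\partial_pF=0$ gives $\di H(z)=\di\varphi(z)-(c_*+\lambda)\cdot\di\cI(z)$, and \eqref{eq:mult} is the Lagrange multiplier rule. If $z\in\Sigma_a^{2d}$, then $\nabla\varphi(z)\in\C z$ by \eqref{eq:sym}, and $\nabla\varphi(z)\perp\im z$ by invariance. So $\nabla\varphi(z)$ is a real multiple of $\nabla(j_0\cdot\cI)(z)=-|j_0|^2z$, and \eqref{eq:mult} holds again.

The derivative of $t\mapsto z^{\mu+t\nu}$ at $t=0$ is $\hat z^\mu$, where $\hat z_j:=\frac{\nu\cdot j}{2(1+\mu\cdot j)}z_j$. Therefore
\[
0=\nu\cdot\partial_\mu F=\di\varphi(z)[\hat z]=\nu\cdot\di\cI(z)[\hat z]
=-\sum_{j\in\cV}\frac{(\nu\cdot j)^2|z_j|^2}{2(1+\mu\cdot j)} .
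\]
Thus $\nu\perp E_z$, and \eqref{eq:mult} becomes $\di\varphi(z)=0$. Since $v\mapsto v^\mu$ is a linear isomorphism, $z^\mu$ is a critical point of $\Phi(\lambda,\cdot)$. We conclude by Proposition \ref{prop:LS}-$(i)$.
\end{proof}

\section{Existence and multiplicity}\label{sec:final}

\paragraph{Multiplicity: proof of Theorems \ref{th:main} and \ref{th:noncoll}.}
Let $a$ satisfy \eqref{eq:a} and $|a|\leq\varepsilon$. By \eqref{eq:proper} we have $0<|z|\lesssim\sqrt{|a|}$ on $\Sigma_a$, so Proposition \ref{prop:H} applies if $\varepsilon$ is small. Each $z\in K$ gives a Stokes wave $\bu(z)$ satisfying \eqref{eq:bounds}. By Proposition \ref{prop:LS}-$(iii)$, it is truly $3d$ exactly when $z\in\Sigma_a^{3d}$.

Suppose that $K$ contains infinitely many orbits. As $\bu$ is injective and equivariant, there are infinitely many orbits of truly $3d$ Stokes waves. The reflection identifies them at most in pairs, so infinitely many of these waves are geometrically distinct.

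Otherwise, by Theorem \ref{th:top}, the energy $\cH(\bu(z))$ takes at least $n-1$ values as $z$ ranges over $K$. Waves of different energies are geometrically distinct. The set $\Sigma_a^{2d}$ accounts for one of these values in the collinear case, and for none in the non-collinear case. This leaves at least $n-2$, respectively $n-1$, truly $3d$ waves.

\paragraph{The $2d$ orbit: end of the proof of Theorem \ref{th:main}.}
We fix $\delta$ small, and then $\varepsilon$ so small that the waves found above are $\delta$-small. In particular $\bu(\Sigma_a^{2d})$ is a circle of $\delta$-small Stokes waves with momentum $a$, which depend only on $j_0\cdot x$ and form one orbit.

Conversely, let $u=u(\lambda,v)$ be a $\delta$-small $2d$ Stokes wave with momentum $a$. By Proposition \ref{prop:LS}, $E_v$ is a line containing $a$, so $v\in\C z^*$ and $u$ depends only on $j_0\cdot x$. The component of the speed orthogonal to $j_0$ then drops out of \eqref{eq:grad}, and we may assume $\lambda\in\R j_0$. From $a=\cI(v)+O(|v|^3)$ we get $|z^*|^2=|v|^2(1+O(\delta))$. Hence $v=z^\mu$ with $z\in\Sigma_a^{2d}$, $\mu\in\R j_0$ and $\mu=O(\delta)$. At $(\lambda,\mu)\in B\cap(E_z\times E_z)$ we have $\partial_\lambda F=\cI(u)-a=0$, and $\partial_\mu F=0$ because $v$ is a critical point of $\Phi(\lambda,\cdot)$. By Lemma \ref{lem:fix}, $(\lambda,\mu)=p(z)$, so $u=\bu(z)$. \qed

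\paragraph{Proof of Theorem \ref{th:range}.}
A non-zero $\delta$-small Stokes wave is $u=u(\lambda,z)$ with $0<|z|\lesssim\delta$. By Lemma \ref{lem:div}, $\mu:=-A(z)^{-1}\partial_\lambda R(\lambda,z)$ is $O(\delta)$, and
\[
\cI(u)=\cI(z)-A(z)\mu=-\tfrac12\sum_{j\in\cV}(1+\mu\cdot j)|z_j|^2j .
\]
For small $\delta$ this is a combination of the active vectors with negative coefficients, hence a non-zero element of $\cC$. If $u$ is truly $3d$, the active vectors span $\R^2$ and $\cI(u)\in\interior(\cC)$. If $u$ is $2d$, then $\cI(u)$ is parallel to a vector of $\cV$. All the claims follow. \qed

\appendix
\section{The Dirichlet-Neumann operator}

The next lemma belongs to the functional setting of the problem, and \cite{BBM} quotes it from \cite[Theorem 1.2]{BMV}. It is stated there for the standard torus and infinite depth; see \cite[Appendix A]{HLZZ} for finite depth. To cover every lattice and depth we include the usual proof, which flattens the domain as in \cite{BMV}.

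\begin{lemma}\label{lem:DN}
The map $\eta\mapsto G(\eta)\in\mathcal L(H^{\sigma,s},H_0^{\sigma,s-1})$ is analytic near $0\in H^{\sigma,s}$.
\end{lemma}

\begin{proof}
Let $I:=(-\tth,0]$, $\nabla:=(\partial_x,\partial_y)$ and $\cE:=C_b(I;H^{\sigma,s-1})\cap L^2(I;H^{\sigma,s-1/2})$. Since $s-1>1$, Young's inequality gives
\[
\|f\tilde f\|_{\sigma,t}\lesssim\|f\|_{\sigma,t}\|\tilde f\|_{\sigma,s-1}+\|f\|_{\sigma,s-1}\|\tilde f\|_{\sigma,t}
\qquad\text{for }t=s-1,\ s-\tfrac12 ,
\]
so $\cE$ is an algebra. Put $b:=\chi(y)e^{y|D|}\eta$, where $\chi\in C_c^\infty(I)$ and $\chi(0)=1$. Let $\varphi^0$ be the velocity potential with trace $\psi$ for the flat surface. The Fourier coefficients of $\nabla b$ and $\nabla\varphi^0$ for $j\neq0$ are bounded by a constant times $|j|e^{|j|y}|\eta_j|$ and $|j|e^{|j|y}|\psi_j|$. Hence $\eta\mapsto\nabla b$ and $\psi\mapsto\nabla\varphi^0$ are bounded from $H^{\sigma,s}$ to $\cE^3$.

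For small $\eta$, the map $(x,y)\mapsto(x,y+b)$ is a diffeomorphism of $\T\times I$ onto the fluid domain, and
\[
\mathsf M:=\begin{pmatrix}\partial_yb\,\mathrm{Id}_2&-\partial_xb\\[1mm] -(\partial_xb)^\top&\dfrac{|\partial_xb|^2-\partial_yb}{1+\partial_yb}\end{pmatrix}\in\cE^{3\times3}
\]
is analytic in $\eta$ and vanishes at $\eta=0$. Let $\mathsf P$ be the $L^2$-orthogonal projection onto the gradients of functions vanishing at $y=0$. The pulled-back velocity potential $\varphi$ has trace $\psi$, and Laplace's equation with the bottom condition reads $\mathsf P(\mathrm{Id}+\mathsf M)\nabla\varphi=0$ in weak form. Since $\mathsf P\nabla\varphi=\nabla\varphi-\nabla\varphi^0$, we obtain
\begin{equation}\label{eq:DN}
(\mathrm{Id}+\mathsf P\mathsf M)\nabla\varphi=\nabla\varphi^0,
\qquad\text{while}\qquad G(\eta)\psi=e_3\cdot(\mathrm{Id}+\mathsf M)\nabla\varphi\,\big|_{y=0}.
\end{equation}

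We check that $\mathsf P$ is bounded on $\cE^3$. On the mode $j=0$ it keeps only the third component. For $j\neq0$, the Green function of $|j|^2-\partial_y^2$, with Dirichlet condition at $0$ and Neumann condition at $-\tth$, is
\[
\mathsf g_j(y,y')=\frac{\sinh(-|j|y_+)}{|j|}\cdot\frac{\cosh(|j|(y_-+\tth))}{\cosh(|j|\tth)},
\qquad y_+:=\max(y,y'),\quad y_-:=\min(y,y'),
\]
where the last quotient means $e^{|j|y_-}$ if $\tth=\infty$. For a vector field $Z$ we have $\mathsf PZ=\nabla f$ with $f_j(y)=\int_I(-\im j\,\mathsf g_j,\partial_{y'}\mathsf g_j)\cdot Z_j(y')\,\di y'$. Differentiating,
\[
(\mathsf PZ)_j(y)=(e_3\cdot Z_j(y))\,e_3+\int_I\mathsf k_j(y,y')Z_j(y')\,\di y',
\qquad|\mathsf k_j(y,y')|\lesssim|j|e^{-|j||y-y'|}.
\]
By the inequalities of Young and Cauchy-Schwarz, this integral operator has norm $O(1)$ on $L^2(I)$ and norm $O(|j|^{1/2})$ from $L^2(I)$ to $C_b(I)$. Summing over $j$ shows that $\mathsf P$ is bounded on $\cE^3$.

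For small $\eta$, the Neumann series inverts $\mathrm{Id}+\mathsf P\mathsf M$ both on $L^2$ and on $\cE^3$, and analyticity follows from \eqref{eq:DN}. The mean of $G(\eta)\psi$ vanishes by the divergence theorem.
\end{proof}

\end{document}
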